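\documentclass[preprint,pra,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}

\title{Least Negativity Produced by Non-canonical Transformations of Coupled Harmonic Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-canonical linear transformation of the Wigner function can turn a density matrix into an operator with negative eigenvalues. The least possible size of this effect on pure states is determined for every invertible transformation of any number of oscillators. More generally, the Schatten $p$-norm of the transformed operator is shown to be bounded below by an explicit Gaussian value for $1\le p\le2$. The bound is sharp, and it fails for every $p<1$. For two oscillators it depends on a single $O(3,3)$ scalar product. In particular, if the two phase-space areas are multiplied by $e^{\eta}$ and $e^{-\eta}$, every pure state acquires a negativity of at least $(e^{|\eta|}-1)/2$. The exact upper limit on the purity of the mixed states which remain positive is also obtained.
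\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Han, Kim and Noz \cite{hkn} showed that two coupled classical oscillators carry the group $SL(4,\mathbb R)$, which is locally isomorphic to $O(3,3)$, and that only one $Sp(4)$ subgroup passes into quantum mechanics. Five generators are left out. They rejected the generator $G_3$, which enlarges one phase plane and shrinks the other, on the ground of the uncertainty principle. Their argument leaves room for three expectations.

\begin{itemize}
\item[(a)] A wave function with large variances has area to spare, and should tolerate a moderate contraction.

\item[(b)] Even if positivity is lost, a well-chosen entangled or non-Gaussian wave function should lose less than the ground state does.

\item[(c)] The five non-canonical generators should all be equally harmful.
\end{itemize}

None of these is true. We shall see this from a sharp inequality for $n$ oscillators.

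Set $\hbar=1$, write $z=(x,k)\in\mathbb R^{2n}$ for positions and momenta, and put $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. For an invertible real matrix $M$ and a Hilbert--Schmidt operator $\rho$, define $M_*\rho$ through its Wigner function:
\begin{equation}\label{def}
W_{M_*\rho}(z)=|\det M|^{-1}\,W_\rho(M^{-1}z).
\end{equation}
The eigenvalues of $P=MJM^TJ^{-1}$ occur in equal pairs. We take one from each pair, call them $\lambda_1,\dots,\lambda_n$, and put $r_j=\frac12\bigl|\ln|\lambda_j|\bigr|$. If $M$ acts on each phase plane separately, the $\lambda_j$ are the factors by which it multiplies the areas. In general they may be complex.

Let $\|T\|_p=(\sum_j s_j^p)^{1/p}$, where the $s_j$ are the singular values of $T$; the value $+\infty$ is allowed. Our main result is that \emph{for all $M\in GL(2n,\mathbb R)$, all $f,g\in L^2(\mathbb R^n)$ and $1\le p\le2$,}
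\begin{equation}\label{main}
\bigl\|M_*\bigl(|f\rangle\langle g|\bigr)\bigr\|_p\ \ge\ C_p(M)\,\|f\|\,\|g\|,
\end{equation}
\emph{where}
\begin{equation}\label{const}
C_p(M)=|\det M|^{-1/2}\prod_{j=1}^n\bigl(\cosh^pr_j-\sinh^pr_j\bigr)^{-1/p}.
\end{equation}
\emph{For every $M$, this constant is attained or approached by Gaussian wave functions $f=g$. The statement is false for each $p$ with $0<p<1$.}

The physical content lies at $p=1$, where
\begin{equation}\label{C1}
C_1(M)=\prod_j\max\bigl(1,|\lambda_j|^{-1}\bigr).
\end{equation}
For a state $\rho$, we call $(\|M_*\rho\|_1-1)/2$ the negativity. When finite, it is the total weight of the negative eigenvalues of $M_*\rho$. Its infimum over all pure states is thus exactly $(C_1(M)-1)/2$. For mixed states we prove that
\begin{equation}\label{pur}
\sup\{\tr\rho^2:\ \rho\text{ and }M_*\rho\text{ are both states}\}=1/C_1(M).
\end{equation}

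Earlier work on Eq.~(\ref{def}) has dealt with whether positivity is lost. Dias, de Gosson and Prata \cite{dgp} proved that only symplectic and antisymplectic matrices preserve the set of all pure-state Wigner functions, and Dias and Prata extended this to mixed states and to nonlinear maps \cite{dp18,dp19}. Uniform dilatations were studied by Br\"ocker and Werner \cite{bw}. They destroy the positivity of every non-Gaussian pure state \cite{dp09}, and they are unbounded in the trace norm \cite{dmgh}. These results do not say how small the loss can be.

Equation~(\ref{main}) is also a statement about the entanglement which two-mode squeezers create from two arbitrary pure inputs, measured by the R\'enyi entropy of order $p/2$. If one input is the vacuum, that statement follows from the majorization theorem of Mari, Giovannetti and Holevo \cite{mgh,ghm}. Recent work has established the entropy photon-number inequality \cite{epni}, a sharp quantum Young inequality \cite{young}, and the optimality of Gaussian inputs for all Gaussian channels at R\'enyi orders at least one \cite{ga}. Our problem requires orders below one, with both inputs free. To our knowledge it has not been solved before, even for $n=1$, and the failure at $p<1$ shows that majorization is not available. Its closest classical relative is Lieb's lower bound on the $L^p$ norms of ambiguity functions \cite{lieb}, which has the same range of exponents. We borrow from Lawson and Simons \cite{ls} the idea of summing a second variation over a family of directions supplied by symmetry.

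In Sec.~\ref{red}, we reduce a general matrix to a set of squeezes and compute the Gaussian value. Section~\ref{var} contains an inequality for second variations of Schatten norms. In Sec.~\ref{min}, we use it to prove Eq.~(\ref{main}). Mixed states are treated in Sec.~\ref{mix}. In Sec.~\ref{o33}, we return to the $O(3,3)$ generators. The counterexample for $p<1$ is in the Appendix.

\section{Reduction of Linear Transformations to Squeezes}\label{red}

Our convention for an operator with kernel $\rho(x,y)$ is
\[
W_\rho(x,k)=(2\pi)^{-n}\int\rho(x+y/2,\,x-y/2)\,e^{-ik\cdot y}\,dy .
\]
Plancherel's theorem gives $\|M_*\rho\|_2=|\det M|^{-1/2}\|\rho\|_2$, so Eq.~(\ref{main}) is an identity at $p=2$. Since $\|T\|_1\ge\|T\|_p$ and $C_p$ is continuous in $p$, the case $p=1$ follows from $p>1$. We need only consider $1<p<2$.

A symplectic matrix acts on $\rho$ by unitary conjugation. We may therefore multiply $M$ by symplectic matrices on either side. The matrix $P$ is skew-Hamiltonian, which means that $PJ$ is antisymmetric. Every real matrix of this kind can be brought to the form
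\[
S^{-1}PS=\operatorname{diag}(A,A^T)
\]
with $S$ real symplectic and $A$ a real $n\times n$ matrix \cite{fmmx,wat}. The $\lambda_j$ are the eigenvalues of $A$.

Put $M_A=\operatorname{diag}(I,A^T)$. The last equation says that $(S^{-1}M)J(S^{-1}M)^T=M_AJM_A^T$, so $M_A^{-1}S^{-1}M$ is symplectic. Hence we may take $M=M_A$, and we may replace $A$ by any similar real matrix. The transformation then reads
\begin{equation}\label{ker}
(M_*\rho)(x,y)=\rho(u,v),\qquad u+v=x+y,\qquad u-v=A(x-y).
\end{equation}

Now let $\rho=|f\rangle\langle g|$. If we translate $f$ or multiply it by a plane wave, the kernel in Eq.~(\ref{ker}) is translated or multiplied by a plane wave. This multiplies $M_*\rho$ by unitary operators on the left and right. The same holds for $g$. Thus \emph{$\|M_*\rho\|_p$ is invariant under separate phase-space displacements of $f$ and $g$.}

The operator $e^{-\epsilon\hat x^2}e^{-\epsilon\hat k^2}$ is an average of displacement operators, with phases, over a probability measure. By convexity and lower semicontinuity of the norm, applying it to $f$ and $g$ cannot increase $\|M_*\rho\|_p$. It produces Schwartz functions which tend to $f$ and $g$ in $L^2$ as $\epsilon\to0$. It is therefore enough to prove Eq.~(\ref{main}) for Schwartz functions.

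For these, the kernel depends continuously on $(A,f,g)$ in the Schwartz topology, and so the operator does in trace norm. The constant $C_p$ is continuous in $A$. We may thus assume that $A$ is diagonalizable over $\mathbb C$, with no eigenvalue of modulus one. After a real similarity,
\begin{equation}\label{block}
A=\bigoplus_b\nu_bO_b ,
\end{equation}
where $\nu_b>0$, $\nu_b\ne1$, and $O_b$ is an orthogonal matrix of size $d_b=1$ or $2$.

In each block we rescale $x$ and $y$ by $\nu_b^{-1/2}$. This unitary change puts an overall factor $|\det M|^{-1/2}$ in front of the kernel and gives
\begin{equation}\label{sq}
u_b+v_b=e^{-r_b}(x_b+y_b),\qquad u_b-v_b=e^{r_b}O_b(x_b-y_b),
\end{equation}
with $e^{2r_b}=\nu_b$. If $\nu_b<1$, we pass to the variables $O_bx_b$, $-O_by_b$ and $-v_b$. This preserves the singular values and $\|g\|$, and it replaces $(r_b,O_b)$ by $(-r_b,O_b^{-1})$. We may therefore suppose that all $r_b$ are positive.

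Define $(\cS\rho)(x,y)=\rho(u,v)$ with $u,v$ given by Eq.~(\ref{sq}). Let $|0\rangle$ be the ground state, $\hat N_b$ the number operator of block $b$, and $\hat N=\sum_b\hat N_b$. Mehler's formula gives
\begin{equation}\label{mehler}
\cS(|0\rangle\langle0|)=\prod_b(\cosh r_b)^{-d_b}(\tanh r_b)^{\hat N_b}.
\end{equation}
The $p$-norm of this operator is the product in Eq.~(\ref{const}). Since Hermite expansions converge in the Schwartz space, it remains to prove
\begin{equation}\label{goal}
\|\cS(|f\rangle\langle g|)\|_p\ge\|\cS(|0\rangle\langle0|)\|_p\,\|f\|\,\|g\|
\end{equation}
for finite linear combinations $f,g$ of number states.

The same computation proves that the constant cannot be improved. The ground state gives equality whenever $A$ has the form (\ref{block}), also if some $\nu_b=1$. Any other $A$ is similar to matrices arbitrarily close to one of that form with the same eigenvalues, because the nilpotent part of its real Jordan form can be scaled down. Symplectic transformations preserve Gaussian states, so these states approach $C_p(M)$.

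\section{Second Variations of Schatten Norms}\label{var}

In this section $\theta=p/2$ lies between $1/2$ and $1$. Let $T$ be an operator whose kernel is a polynomial times a decaying Gaussian, with $\|T\|_p=1$. We write
\[
T=\sum_js_j|e_j\rangle\langle e_j'|,\qquad s_j>0,
\]
and denote by $\Pi$ and $\Pi'$ the projections onto the null spaces of $T^\dagger$ and $T$. The Schatten norm is differentiable \cite{mcc}, and its derivative at $T$ in the direction $B$ is
\[
\ell(B)=\re\sum_js_j^{p-1}\langle e_j,Be_j'\rangle .
\]

By a quadrature we mean a real linear combination $Z$ of the position and momentum operators. Put $Z^\pm T=ZT\pm TZ$, so that $e^{\tau Z^\pm}T=e^{\tau Z}Te^{\pm\tau Z}$. We wish to compare the two quantities
\begin{equation}\label{hV}
h^\pm(Z)=\frac12\,\frac{d^2}{d\tau^2}\ln\|e^{\tau Z^\pm}T\|_p\Big|_{\tau=0},\qquad
V^\pm(Z)=\ell\bigl((Z^\pm)^2T\bigr)-\ell(Z^\pm T)^2 .
\end{equation}
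Because $p<2$, the existence of the second derivative has to be checked.

Let $X$ and $Y$ be quadratures plus real constants, and let $T_\tau=e^{\tau X}Te^{\tau Y}$. This is an entire function of $\tau$ with values in the Schwartz kernels. For $0<\sigma\le2$, the bound $X^2\le c(1+\hat N)$ and Jensen's inequality give
\begin{equation}\label{summ}
\sum_js_j^\sigma\bigl(1+\|Xe_j\|^2\bigr)
\le c'\tr\bigl[(1+\hat N)(TT^\dagger)^{\sigma/2}\bigr]
\le c'\sum_m(1+|m|)\,\|T^\dagger|m\rangle\|^\sigma<\infty ,
\end{equation}
where $|m\rangle$ runs over the number states. The same holds for $Y$ and $e_j'$. Both bounds hold uniformly for $T_\tau$ when $\tau$ is bounded.

We use the representation
\begin{equation}\label{rep}
\|T_\tau\|_p^p=c_\theta\int_0^\infty F_\zeta(\tau)\,\zeta^{\theta-1}d\zeta,\qquad
F_\zeta(\tau)=\ln\det\bigl(1+T_\tau^\dagger T_\tau/\zeta\bigr),
\end{equation}
with $c_\theta=\theta\sin(\pi\theta)/\pi$. The function $F_\zeta$ does not depend on the imaginary part of $\tau$, so its second derivative along the real axis is $4\partial_\tau\partial_{\bar\tau}F_\zeta$. With $\delta=XT+TY$, we find at $\tau=0$
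\begin{align*}
F_\zeta'&=2\re\tr\bigl[\delta^\dagger T(\zeta+T^\dagger T)^{-1}\bigr],\\
F_\zeta''&=4\zeta\,\bigl\|(\zeta+TT^\dagger)^{-1/2}\,\delta\,(\zeta+T^\dagger T)^{-1/2}\bigr\|_2^2 .
\end{align*}
At other real values of $\tau$ the same formulas hold with $T_\tau$ in place of $T$.

Treating $XT$ and $TY$ separately, we see that both derivatives are bounded by a constant times
\[
\sum_j\frac{s_j^2}{\zeta+s_j^2}\bigl(1+\|Xe_j\|^2+\|Ye_j'\|^2\bigr).
\]
By Eq.~(\ref{summ}), this is at most a constant times $\min(\zeta^{-\theta/2},\zeta^{-1})$, locally uniformly in $\tau$. We may therefore differentiate Eq.~(\ref{rep}) twice under the integral sign. The integrals needed are
\[
c_\theta\int_0^\infty\frac{s^2\,\zeta^{\theta-1}d\zeta}{\zeta+s^2}=\theta s^p,\qquad
c_\theta\int_0^\infty\frac{\zeta^\theta\,d\zeta}{(\zeta+s_i^2)(\zeta+s_j^2)}=\theta\,\frac{s_i^p-s_j^p}{s_i^2-s_j^2}.
\]
Here and below, quotients are extended by continuity to $s_i=s_j$.

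Write $X_{ij}=\langle e_i,Xe_j\rangle$ and $Y_{ij}=\langle e_i',Ye_j'\rangle$. At $\tau=0$ we obtain
\begin{align}
\frac{d}{d\tau}\|T_\tau\|_p^p&=p\sum_js_j^p(X_{jj}+Y_{jj}),\label{d1}\\
\frac{d^2}{d\tau^2}\|T_\tau\|_p^p&=2p\Bigl[K+\sum_{i,j}\frac{s_i^p-s_j^p}{s_i^2-s_j^2}\,|X_{ij}s_j+s_iY_{ij}|^2\Bigr],\label{d2}
\end{align}
where $K=\sum_js_j^p(\|\Pi Xe_j\|^2+\|\Pi'Ye_j'\|^2)\ge0$ is the contribution of the null spaces. Directly from the definition of $\ell$,
\begin{equation}\label{d3}
\ell(X^2T+2XTY+TY^2)=K+\sum_{i,j}\Bigl[s_j^p\bigl(|X_{ij}|^2+|Y_{ij}|^2\bigr)+2s_i^{p-1}s_j\re X_{ij}\overline{Y_{ij}}\Bigr].
\end{equation}
This sum converges absolutely, by Eq.~(\ref{summ}) and $s_i^{p-1}s_j\le s_i^p+s_j^p$.

The quantities in Eq.~(\ref{hV}) do not change when a real constant is added to $Z^\pm$. We can thus evaluate them with the pair $(X,\pm Y)$, where $X$ and $Y$ are copies of $Z$ shifted so that
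\[
\sum_js_j^pX_{jj}=\sum_js_j^pY_{jj}=0 .
\]
The first derivatives then vanish. For each pair $(i,j)$ put
\[
\omega=\ln(s_i/s_j),\qquad\alpha=|X_{ij}|^2+|Y_{ij}|^2,\qquad\beta=2\re X_{ij}\overline{Y_{ij}} .
\]
Since $X$ and $Y$ are Hermitian, $|X_{ij}|$, $|Y_{ij}|$ and $\beta$ are symmetric in $i$ and $j$. Symmetrizing Eqs.~(\ref{d2}) and (\ref{d3}), we get
\begin{align}
h^\pm&=K+\sum_{i,j}(s_is_j)^\theta\,\frac{\sinh\theta\omega}{\sinh\omega}\,(\alpha\cosh\omega\pm\beta),\label{h}\\
V^\pm&=K+\sum_{i,j}(s_is_j)^\theta\bigl[\alpha\cosh\theta\omega\pm\beta\cosh((1-\theta)\omega)\bigr].\label{V}
\end{align}
In particular, $h^\pm$ and $V^\pm$ are quadratic forms in $Z$. The addition formula for $\sinh$ gives
\begin{equation}\label{diff}
V^\pm-h^\pm=\sum_{i,j}(s_is_j)^\theta\,\frac{\sinh((1-\theta)\omega)}{\sinh\omega}\,(\alpha\pm\beta\cosh\omega).
\end{equation}

We now use the condition $p>1$. Consider the even function
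\[
\gamma(\omega)=\frac{\sinh((1-\theta)\omega)}{\sinh\theta\omega}.
\]
Since $0<1-\theta<\theta$, its values lie between $0$ and $1$. It decreases with $|\omega|$, as one sees from its logarithmic derivative and the fact that $x\coth x$ increases for $x>0$. Given $r>0$, define $\omega_0>0$ and $t\in(0,1)$ by
\begin{equation}\label{t}
\cosh\omega_0=\coth2r,\qquad t=\gamma(\omega_0).
\end{equation}
Combining Eqs.~(\ref{h}) and (\ref{diff}), and using $\alpha\pm\beta=|X_{ij}\pm Y_{ij}|^2$, we arrive at the identity
\begin{align}
&e^{-2r}\bigl[V^+-(1+t)h^+\bigr]+e^{2r}\bigl[V^--(1-t)h^-\bigr]\nonumber\\
&\quad=2tK\sinh2r+\sinh2r\sum_{i,j}(s_is_j)^\theta\,\frac{\sinh\theta\omega}{\sinh\omega}\nonumber\\
&\qquad\times\Bigl\{|X_{ij}+Y_{ij}|^2\,[\gamma(\omega)-\gamma(\omega_0)]\,[\cosh\omega_0-\cosh\omega]\nonumber\\
&\qquad\qquad+|X_{ij}-Y_{ij}|^2\,[\gamma(\omega)+\gamma(\omega_0)]\,[\cosh\omega_0+\cosh\omega]\Bigr\}.\label{ident}
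\end{align}
The two square brackets in the third line have the same sign, so every term on the right is nonnegative. We conclude that, for every quadrature $Z$,
\begin{equation}\label{key}
(1+t)\,e^{-2r}h^+(Z)+(1-t)\,e^{2r}h^-(Z)\ \le\ e^{-2r}V^+(Z)+e^{2r}V^-(Z).
\end{equation}

\section{Minimum Property of the Ground State}\label{min}

Fix an integer $L$ and a number $0<\kappa<1$. Let $\mathcal P_L$ be the space of wave functions with at most $L$ quanta, with the inner product $\langle f,\phi\rangle_\kappa=\langle f,\kappa^{\hat N}\phi\rangle$. This space is invariant under the annihilation and number operators. On pairs of nonzero vectors in $\mathcal P_L$, consider
\begin{equation}\label{Phi}
\Phi(f,g)=\ln\|\cS(|f\rangle\langle g|)\|_p-\ln\|f\|_\kappa-\ln\|g\|_\kappa .
\end{equation}
This function is continuous and is unchanged when $f$ or $g$ is rescaled. Since $\mathcal P_L$ has finite dimension, it has a minimum. We shall show that the minimum occurs at the ground state.

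Let $(f,g)$ be a minimizer with $\|f\|_\kappa=\|g\|_\kappa=1$, and put $\rho=|f\rangle\langle g|$. We apply Sec.~\ref{var} to $T=\cS\rho/\|\cS\rho\|_p$, and write $\Lambda(B)=\ell(\cS B)/\|\cS\rho\|_p$. Stationarity means that
\begin{equation}\label{EL}
\Lambda(|\phi\rangle\langle g|)=\re\langle f,\phi\rangle_\kappa,\qquad
\Lambda(|f\rangle\langle\phi|)=\re\langle g,\phi\rangle_\kappa
\qquad(\phi\in\mathcal P_L).
\end{equation}

Choose one block $b$, with parameters $r$, $O$ and $d$. On kernels, $\hat x^\pm$ is multiplication by $x\pm y$, and $\hat k^\pm$ is $-i(\partial_x\mp\partial_y)$. Equation~(\ref{sq}) therefore gives
\begin{align}
\cS\,\hat x^+&=e^{-r}\,\hat x^+\cS,&\cS\,\hat x^-&=e^{r}\,(O\hat x)^-\cS,\nonumber\\
\cS\,\hat k^+&=e^{-r}\,(O\hat k)^+\cS,&\cS\,\hat k^-&=e^{r}\,\hat k^-\cS.\label{inter}
\end{align}
In short, $\cS Z^\pm=e^{\mp r}(R_\pm Z)^\pm\cS$, where $R_\pm$ are orthogonal transformations of the quadratures of the block.

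From now on $Z$ runs over the $2d$ operators $\hat x_l,\hat k_l$ of this block. The sum of a quadratic form over these operators is its trace, and is not affected by $R_\pm$. Each $Z$ equals $(a+a^\dagger)/\sqrt2$, with $a=a_l$ for $\hat x_l$ and $a=-ia_l$ for $\hat k_l$. Put
\[
m_f(Z)=\sqrt2\,\re\langle f,af\rangle_\kappa,\qquad n_f=\langle f,\hat N_bf\rangle_\kappa ,
\]
define $m_g$ and $n_g$ in the same way, and let $\Delta=\sum_Z[m_f(Z)^2+m_g(Z)^2]$.

Stationarity determines the right side of Eq.~(\ref{key}), summed over $Z$. We have $Z=\sqrt2\,a-(a-a^\dagger)/\sqrt2$. The last term generates a displacement, which leaves $\|\cS\rho\|_p$ unchanged. Hence Eq.~(\ref{EL}) gives
\[
\Lambda(Z^\pm\rho)=m_f(Z)\pm m_g(Z).
\]
Moreover, $(Z^+)^2\rho+(Z^-)^2\rho=2(Z^2\rho+\rho Z^2)$ and $\sum_ZZ^2=2\hat N_b+d$. Using Eq.~(\ref{EL}) again, we obtain
\begin{align}
\sum_Z\bigl[e^{-2r}V^+(Z)+e^{2r}V^-(Z)\bigr]
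&=\sum_Z\sum_\pm\bigl[\Lambda\bigl((Z^\pm)^2\rho\bigr)-\Lambda(Z^\pm\rho)^2\bigr]\nonumber\\
&=4d+4(n_f+n_g)-2\Delta .\label{first}
\end{align}

Minimality bounds the left side. For real $\tau$, the vectors $f_\tau=e^{\sqrt2\tau a}f$ and $g_\tau=e^{\sqrt2\tau a}g$ stay in $\mathcal P_L$. The commutation relation gives
\[
e^{\sqrt2\tau a}=e^{-\tau^2/2}\,e^{\tau(a-a^\dagger)/\sqrt2}\,e^{\tau Z},
\]
and the middle factor is a displacement. Consequently
\[
\|\cS(|f_\tau\rangle\langle g_{\pm\tau}|)\|_p=e^{-\tau^2}\|\cS(e^{\tau Z^\pm}\rho)\|_p .
\]
By Eq.~(\ref{inter}), the coefficient of $\tau^2$ in the logarithm of this norm is $e^{\mp2r}h^\pm(R_\pm Z)-1$.

The coefficient of $\tau^2$ in $\ln\|f_\tau\|_\kappa$ is
\[
\|af\|_\kappa^2+\re\langle f,a^2f\rangle_\kappa-m_f(Z)^2 .
\]
In the sum over $Z$, the terms with $a^2$ cancel between $\hat x_l$ and $\hat k_l$. Since $a^\dagger\kappa^{\hat N}a=\kappa^{\hat N-1}a^\dagger a$, we also have $\sum_Z\|af\|_\kappa^2=2n_f/\kappa$. The same holds for $g$. The coefficient of $\tau^2$ in $\Phi(f_\tau,g_{\pm\tau})$ cannot be negative, so for both signs
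\begin{equation}\label{second}
\sum_Ze^{\mp2r}h^\pm(Z)\ \ge\ 2d+\frac2\kappa\,(n_f+n_g)-\Delta .
\end{equation}

We multiply these two inequalities by the positive numbers $1\pm t$ and add them. Comparison with Eqs.~(\ref{key}) and (\ref{first}) yields
\[
\frac4\kappa\,(n_f+n_g)\le4\,(n_f+n_g).
\]
Since $\kappa<1$, this forces $n_f=n_g=0$. The block was arbitrary, so $f$ and $g$ are multiples of $|0\rangle$.

We have shown that, for all $f,g\in\mathcal P_L$,
\[
\|\cS(|f\rangle\langle g|)\|_p\ge\|\cS(|0\rangle\langle0|)\|_p\,\|f\|_\kappa\|g\|_\kappa .
\]
The limit $\kappa\to1$ gives Eq.~(\ref{goal}). This completes the proof of Eq.~(\ref{main}).

\section{Purity of the States Which Remain Positive}\label{mix}

A sufficiently hot thermal state remains a state under any given $M$. To find how much mixing is needed, we prove that every state satisfies
\begin{equation}\label{mixed}
\|M_*\rho\|_1^2\ \ge\ C_1(M)\,\tr\rho^2 .
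\end{equation}
We may take $M=M_A$ and assume that $\rho'=M_*\rho$ is of trace class.

Average $\rho$ over displacements $D_z$ with a nondegenerate Gaussian weight. This averages $\rho'$ in the same way, with another Gaussian weight. The averaged operators have kernels
\[
\bar\rho(x,y)=\langle R(y),R(x)\rangle,\qquad\bar\rho'(x,y)=\langle U'(y),U(x)\rangle ,
\]
where $R$, $U$ and $U'$ are continuous Hilbert-space-valued functions and $\int\|U\|^2=\int\|U'\|^2=\|\rho'\|_1$. Indeed, if $\rho'=\sum_js_j|e_j\rangle\langle e_j'|$, we take for $U(x)$ the function $(j,z)\mapsto\sqrt{s_j}\,(D_ze_j)(x)$, square integrable against the Gaussian weight. The functions $U'$ and $R$ are formed in the same way. By continuity, Eq.~(\ref{ker}) relates the two kernels at every point.

Let $E\subset\mathbb R^n$ be the spectral subspace of $A$ for the eigenvalues with $|\lambda|<1$. Then $|\det A|_E|=1/C_1(M)$. For $\xi\in E^\perp$, let $\|\cdot\|_{(\xi)}$ denote the $L^2$ norm of a kernel on $(\xi+E)\times(\xi+E)$. The substitution in Eq.~(\ref{ker}) maps this set onto itself, so
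\[
\|\bar\rho'\|_{(\xi)}=C_1(M)^{1/2}\,\|\bar\rho\|_{(\xi)} .
\]
The Schwarz inequality gives $\int\|\bar\rho'\|_{(\xi)}\,d\xi\le\|\rho'\|_1$.

The operator $Q_\xi=\int_{\xi+E}|R(x)\rangle\langle R(x)|\,dx$ has Hilbert--Schmidt norm $\|\bar\rho\|_{(\xi)}$. Hence
\[
\tr\bar\rho^2=\iint\tr(Q_\xi Q_{\xi'})\,d\xi\,d\xi'
\le\Bigl(\int\|\bar\rho\|_{(\xi)}\,d\xi\Bigr)^2\le\frac{\|\rho'\|_1^2}{C_1(M)} .
\]
Letting the width of the Gaussian weight go to zero proves Eq.~(\ref{mixed}). If $\rho'$ is a state, it follows that $\tr\rho^2\le1/C_1(M)$.

For the converse, let $A$ have the form (\ref{block}), with $\nu_b=1$ allowed. Take the thermal state with covariance matrix $\mu_bI/2$ in block $b$, where $\mu_b>\max(1,1/\nu_b)$. Its image is Gaussian with symplectic eigenvalues $\mu_b\nu_b/2>1/2$, and is therefore a state. Its purity $\prod_b\mu_b^{-d_b}$ can be made as close to $1/C_1(M)$ as we wish. The strict inequalities persist under small changes of $A$, so the scaling of Jordan blocks in Sec.~\ref{red} extends the conclusion to every $M$. This proves Eq.~(\ref{pur}).

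\section{The $O(3,3)$ Generators in Quantum Mechanics}\label{o33}

Let $n=2$ and $\det M=1$, so that $\lambda_1\lambda_2=1$. The antisymmetric $4\times4$ matrices form a six-dimensional space on which the Pfaffian is a quadratic form of signature $(3,3)$. The action $\Omega\mapsto M\Omega M^T$ on this space realizes the local isomorphism with $O(3,3)$. From the normal form of Sec.~\ref{red},
\[
\frac{\operatorname{Pf}(MJM^T-\lambda J)}{\operatorname{Pf}J}=\lambda^2-2\chi\lambda+1,\qquad\chi=\tfrac14\tr P .
\]
Thus $\chi$ is the $O(3,3)$ scalar product of the unit vector $J$ with its image. This one number determines our constants:
\begin{equation}\label{two}
C_p(M)=\begin{cases}
1,&|\chi|\le1,\\[1mm]
\bigl[\cosh^p(\eta/2)-\sinh^p(|\eta|/2)\bigr]^{-2/p},&|\chi|=\cosh\eta .
\end{cases}
\end{equation}

In the notation of Ref.~\cite{hkn}, the non-canonical generators are $G_1,G_2,G_3,S_1$ and $S_2$. The matrix $e^{-i\eta G_3}$ multiplies the two areas by $e^{\pm\eta}$. It is the transformation needed there to split two equal normal frequencies into $e^{\pm\eta}$. The generators $G_1$ and $G_2$ are obtained from $G_3$ by canonical rotations. For $i=1,2,3$, we therefore have
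\begin{equation}\label{G}
\min_{\|\psi\|=1}\bigl\|(e^{-i\eta G_i})_*(|\psi\rangle\langle\psi|)\bigr\|_1=e^{|\eta|},
\end{equation}
and the minimum is attained by the uncoupled ground state.

No pure state remains a state for any $\eta\ne0$, however large its variances. No choice of wave function brings the negativity below $(e^{|\eta|}-1)/2$. A mixed state can remain positive only if its purity is at most $e^{-|\eta|}$. The generators $S_1$ and $S_2$ behave differently. They generate rotations of phase space, which fix the Wigner function of the ground state, and their least negativity is zero. This disposes of the three expectations in Sec.~\ref{intro}.

The inequality also applies to an operation which can be carried out in the laboratory. If all $O_b=I$, the kernel $f(u)\overline{g(v)}$ is the wave function produced from the product state $f\otimes\bar g$ by two-mode squeezers of strengths $r_1,\dots,r_n$. Its singular values are the Schmidt coefficients. For arbitrary pure inputs on both sides, the R\'enyi entanglement entropy of order $\theta$ thus obeys
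\begin{equation}\label{ent}
\mathcal E_\theta\ \ge\ -\frac1{1-\theta}\sum_j\ln\bigl(\cosh^{2\theta}r_j-\sinh^{2\theta}r_j\bigr),\qquad\tfrac12\le\theta<1,
\end{equation}
with equality for vacuum inputs. At $\theta=1/2$, the logarithmic negativity is at least $2\sum_jr_j$.

Our proof finds the sharp constant by approximation, and so does not identify all the cases of equality. It remains open whether every minimizer in Eq.~(\ref{main}) is Gaussian when $p<2$ and no $\lambda_j$ has modulus one.

\appendix*
\section{Failure of the Inequality for $p<1$}

Let $0<p<1$, $n=1$ and $M=e^rI$ with $r>0$. Then $M_*=e^{-r}\cS$ with $O=1$. We show that $f=g=|0\rangle+\epsilon|3\rangle$ violates Eq.~(\ref{main}) for small real $\epsilon\ne0$. Adding a second oscillator in its ground state gives a counterexample for $G_3$.

Put $q=\tanh r$, $c=\cosh r$ and $s=\sinh r$. Equation~(\ref{inter}) gives
\[
\cS(a^\dagger\rho)=c\,a^\dagger(\cS\rho)-s\,(\cS\rho)a^\dagger,\qquad
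\cS(\rho a)=c\,(\cS\rho)a-s\,a(\cS\rho).
\]
Together with Eq.~(\ref{mehler}), these relations yield the generating function
\[
c\,\cS\bigl(e^{wa^\dagger}|0\rangle\langle0|e^{w'a}\bigr)=e^{-qww'}\,e^{wa^\dagger/c}\,q^{\hat N}\,e^{w'a/c}.
\]
Hence $T_\epsilon=c\,\cS(|f\rangle\langle f|)=q^{\hat N}+\epsilon B+\epsilon^2B'$. The matrix $B$ is real symmetric and connects only $j$ with $j\pm3$, while $B'$ is diagonal:
\[
B_{j+3,j}^2=\binom{j+3}3(1-q^2)^3q^{2j},\qquad
B'_{jj}=\sum_{l=0}^3\binom3l\binom jl(-q)^{3-l}(1-q^2)^lq^{j-l}.
\]
Second-order perturbation theory gives the eigenvalues $q^j+\epsilon^2\delta_j+O(\epsilon^3)$, where
\[
\delta_j=B'_{jj}+\frac{B_{j+3,j}^2}{q^j-q^{j+3}}-\frac{B_{j,j-3}^2}{q^{j-3}-q^j}.
\]
The last term is absent for $j<3$.

The error is not uniform in $j$, but we need only an upper bound on the sum. By Jensen's inequality, $\|T_\epsilon\|_p^p\le\sum_j\|T_\epsilon\psi_j\|^p$ for every orthonormal basis. Choose $\psi_j=e^{\epsilon\Gamma}|j\rangle$, where $\Gamma$ is real antisymmetric and its only nonzero entries below the diagonal are
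\[
\Gamma_{j+3,j}=B_{j+3,j}/(q^j-q^{j+3}),\qquad j\le L .
\]

For $j\le L$, the vector $\psi_j$ is an eigenvector up to $O(\epsilon^2)$, and $\|T_\epsilon\psi_j\|=q^j+\epsilon^2\delta_j+O(\epsilon^3)$. For $j>L$ and sufficiently small $\epsilon$,
\[
\|T_\epsilon\psi_j\|^2\le q^{2j}\bigl[1+C(1+j)^6\epsilon^2\bigr],
\]
with $C$ independent of $j$ and $L$. For $j>L+3$ this follows from the matrix elements above, because $\psi_j=|j\rangle$. For the three remaining indices it follows from Taylor's formula, since $B$ and $\Gamma$ have zero diagonals and $\Gamma_{j+3,j}=O((1+j)^{3/2})$.

We now use $(1+x)^{p/2}\le1+px/2$, sum over $j$, and let first $\epsilon\to0$ and then $L\to\infty$. Since $\|f\|^2=1+\epsilon^2$, the result is
\begin{equation}\label{app}
\limsup_{\epsilon\to0}\frac1{\epsilon^2}\ln\frac{\|T_\epsilon\|_p}{\|f\|^2\,\|T_0\|_p}\ \le\ (1-q^p)\sum_jq^{(p-1)j}\delta_j-1 .
\end{equation}
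Put $t=(q^{p-1}-q)/(1-q^p)$, which is the number in Eq.~(\ref{t}) continued to $p<1$. Then $(1-q^2)/(1-q^p)=1+qt$ and $q^{p-1}(1+qt)=t+q$. Summing the binomial series, we find that the right side of Eq.~(\ref{app}) equals
\[
t^3+\frac{(1+qt)^3-(t+q)^3}{1-q^3}-1=\frac{3q\,t\,(1-t)}{1+q+q^2}.
\]
For $p<1$ we have $t>1$, and this number is negative. The range $p\ge1$ in Eq.~(\ref{main}), and the range $\theta\ge1/2$ in Eq.~(\ref{ent}), therefore cannot be extended downward.

\begin{thebibliography}{99}
\bibitem{hkn} D. Han, Y. S. Kim, and M. E. Noz, ``$O(3,3)$-like symmetries of coupled harmonic oscillators,'' J. Math. Phys. \textbf{36}, 3940 (1995).
\bibitem{dgp} N. C. Dias, M. A. de Gosson, and J. N. Prata, ``Maximal covariance group of Wigner transforms and pseudo-differential operators,'' arXiv:1307.8185.
\bibitem{dp18} N. C. Dias and J. N. Prata, ``Wigner functions on non-standard symplectic vector spaces,'' arXiv:1801.04044.
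\bibitem{dp19} N. C. Dias and J. N. Prata, ``Quantum mappings acting by coordinate transformations on Wigner distributions,'' arXiv:1711.00563.
\bibitem{bw} T. Br\"ocker and R. F. Werner, J. Math. Phys. \textbf{36}, 62 (1995).
\bibitem{dp09} N. C. Dias and J. N. Prata, Rep. Math. Phys. \textbf{63}, 43 (2009).
\bibitem{dmgh} G. De Palma, A. Mari, V. Giovannetti, and A. S. Holevo, J. Math. Phys. \textbf{56}, 052202 (2015).
\bibitem{mgh} A. Mari, V. Giovannetti, and A. S. Holevo, Nat. Commun. \textbf{5}, 3826 (2014).
\bibitem{ghm} V. Giovannetti, A. S. Holevo, and A. Mari, Theor. Math. Phys. \textbf{182}, 284 (2015).
\bibitem{epni} OpenAI, ``The entropy photon-number inequality,'' preprint, github.com/openai/math (2026).
\bibitem{young} ``Quantum sharp Young inequality,'' arXiv:2612.16469.
\bibitem{ga} Y. Gao and G. Adesso, ``Gaussian is all you need: R\'enyi optimizers and optical channel simulation,'' arXiv:2611.33955.
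\bibitem{lieb} E. H. Lieb, J. Math. Phys. \textbf{31}, 594 (1990).
\bibitem{ls} H. B. Lawson and J. Simons, Ann. of Math. \textbf{98}, 427 (1973).
\bibitem{fmmx} H. Fa{\ss}bender, D. S. Mackey, N. Mackey, and H. Xu, Linear Algebra Appl. \textbf{287}, 125 (1999).
\bibitem{wat} W. C. Waterhouse, Linear Algebra Appl. \textbf{396}, 385 (2005).
\bibitem{mcc} C. A. McCarthy, Israel J. Math. \textbf{5}, 249 (1967).
\end{thebibliography}

\end{document}
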